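\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMW}{\mathcal{M}_2^w}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\MW}{\mathcal{W}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}

\title{Abelian surfaces with fixed $3$-torsion, via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a genus two curve $y^2=f(x)=x^5+ax^3+bx^2+cx+d$. Calegari,
Chidambaram, and Roberts parametrized, by a large machine calculation, the
curves of this shape whose Jacobians have the same symplectic three-torsion
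as $\Jac(X)$. We give a short proof of their theorem which can be checked by
hand. It uses the periods of $f^{-1/6}\,dx$, whose monodromy reduces modulo
$\sqrt{-3}$ to that of the three-torsion. The proof also shows that the
coefficients of the universal curve, which together have over two million
terms, are $\partial^{12}a/12!$, $\partial^{18}b/18!$, $\partial^{24}c/24!$,
and $\partial^{30}d/30!$, for a derivation $\partial$ defined in one line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X$ be the genus two curve over $\Q$ with equation
\begin{equation}
\label{quintic1}
y^2=f(x)=x^5+ax^3+bx^2+cx+d.
\end{equation}
Calegari, Chidambaram, and Roberts \cite[Theorem~2]{CCR} found all curves
\begin{equation}
\label{quintic2}
Y:\ y^2=x^5+Ax^3+Bx^2+Cx+D
\end{equation}
equipped with a symplectic isomorphism $i:\Jac(X)[3]\to\Jac(Y)[3]$. These
form one family, in which $A$, $B$, $C$, $D$ are polynomials in $a$, $b$,
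$c$, $d$ and four homogeneous parameters $s$, $t$, $u$, $v$. The proof in
\cite{CCR} matches, by elimination, a division polynomial with $1673$ terms
against a polynomial coming from a complex reflection group. It then obtains
$A$, $B$, $C$, $D$ from traces of powers of a $240$-by-$240$ matrix.

We prove the theorem with no division polynomial, no explicit invariants,
and no computer. Our formula for the family is as follows. Put
$g=s+tx+ux^2+vx^3$, and let a prime denote $d/dx$. Define a derivation
$\partial$ of $S=\Q[a,b,c,d,s,t,u,v]$, acting coefficientwise on $S[x]$, by
\begin{equation}
\label{derivation}
\partial f=6(h'-g)f-hf', \qquad \partial g=6k'f+5kf'-hg'-g^2.
\end{equation}
Here $h,k\in S[x]$ are the unique polynomials for which both right sides
have degree at most three. Then
\begin{equation}
\label{ABCD}
(A,B,C,D)=\left(\frac{\partial^{12}a}{12!},\ \frac{\partial^{18}b}{18!},\
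\frac{\partial^{24}c}{24!},\ \frac{\partial^{30}d}{30!}\right).
\end{equation}

The proof studies the vector $z\in\C^4$ of integrals of $f^{-1/6}\,dx$
between consecutive roots of $f$. A comparison of degrees shows that
$f=\Phi(z)$ for a polynomial map $\Phi$. The curves $y^2=\Phi(z)$ have
constant $3$-torsion, because $e^{-2\pi i/6}\equiv-1$ modulo $\sqrt{-3}$.
Finally $\partial^2z=0$, and this turns $\Phi(\partial z)$ into the rational
expression \eqref{ABCD}.

Section~\ref{genus1} tries out the formula on elliptic curves.
Section~\ref{genus2} contains the whole proof and ends with the statement,
Theorem~\ref{main}. Section~\ref{complements} has two complements.
\S\ref{comparison} gives the linear change of parameters that turns
\eqref{ABCD} into exactly the polynomials of \cite{CCR}, and
\S\ref{examples} explains how to use \eqref{ABCD} without expanding it.

\subsection{Moduli spaces}
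\label{moduli}
As in \cite{CCR}, a \emph{Weierstrass curve} is a smooth genus two curve with
a marked Weierstrass point, and $\MMW$ is the coarse moduli space of such
curves. We write $\MM_{a,b,c,d}$ for the moduli space over $\Q$ of the pairs
$(Y,i)$ above. The theorem identifies it with an open subset of $\bbP^3$,
and so is a genus two counterpart of results of Rubin and Silverberg
\cite{RS}. The rationality of $\MM_{a,b,c,d}$ was proved in
\cite[\S10.2]{BCGP}. Its description over $\C$ as the complement of forty
planes appears in \cite[\S3]{GS}, in the setting of trivectors in nine
variables. Fisher and Radi\v{c}evi\'c \cite{FR} have recently recovered the
family of \cite{CCR} from their invariant theory of trivectors, and can
compute its members without the general formulas. We need neither trivectors
nor any projective model of the Jacobian.

Several ideas below are borrowed. Evaluating the invariants of
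$C_3\times\Sp_4(\F_3)$ on a general covariant is the strategy of \cite{CCR}.
Our integrals are Lauricella functions, in the elliptic case of the theory of
Deligne and Mostow \cite{DM,Looijenga}. Their monodromy is Burau's
representation, and its image is a quotient of the braid group found by
Coxeter \cite{Coxeter}. The existence of $\Phi$ is known in substance from
work of Orlik and Solomon \cite{OS}, Givental \cite{Givental}, and Dubrovin
\cite[\S5]{Dubrovin}. We prove it directly, comparing degrees much as Shioda
does for $W(E_8)$ in \cite{Shioda}. The description of $\Jac(X)[3]$ as an
Eisenstein lattice modulo $\sqrt{-3}$ appears in \cite{RT}, where the lattice
comes from an elliptic surface. What seems to be new is the formula
\eqref{ABCD}, and the route through it from these periods to the theorem
over $\Q$.

Apart from textbook material, the proof quotes only two classical facts about
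one finite group. They are stated in \S\ref{group} and are also background
for \cite{CCR}.

\section{Elliptic curves with fixed $3$-torsion}
\label{genus1}
We first apply the recipe in genus one, where its output is small enough to
print. This section is an illustration, and nothing later depends on it.

\subsection{The derivation}
Take $f=x^3+ax+b$ and $g=s+3tx$, the factor $3$ being chosen to match
\cite{CCR}. We now ask that the right sides of \eqref{derivation} have degree
at most one. This forces $h=2tx^2+2sx+\frac43at$ and $k=t^2$, so that
\[
\partial a=4as+6bt,\qquad \partial b=6bs-\tfrac43a^2t,\qquad
\partial s=at^2-s^2,\qquad \partial t=-4st.
\]

\subsection{New coefficients}
Differentiating three more times gives
\begin{align*}
\partial^2a/2!&=6as^2+18bst-2a^2t^2,\\
\partial^3a/3!&=4as^3+18bs^2t-4a^2st^2-2abt^3,\\
\partial^4a/4!&=as^4+6bs^3t-2a^2s^2t^2-2abst^3-(\tfrac13a^3+3b^2)t^4.
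\end{align*}
The last line is the coefficient $A$ of the universal curve $y^2=x^3+Ax+B$
with the $3$-torsion of $y^2=f(x)$, as displayed in \cite[\S2.5]{CCR}. In the
same way $\partial^6b/6!$ is the coefficient $B$. The exponents $4$ and $6$
are the degrees of the invariants of the reflection group $\Sp_2(\F_3)$.

\section{Abelian surfaces with fixed $3$-torsion}
\label{genus2}
We set up the moduli problem in \S\ref{curves}. In
\S\S\ref{periods}--\ref{coefficients} we work over $\C$ and let $f$ vary. We
return to the fixed curve over $\Q$ in \S\ref{level}.

\subsection{Weierstrass equations}
\label{curves}
Let $\MW$ be the affine four-space over $\Q$ of monic quintics with no $x^4$
term. Let $\MW^\circ$ be the open subset where the discriminant $\Delta$ is
nonzero, and for $F\in\MW^\circ$ let $X_F$ be the curve $y^2=F(x)$, marked at
infinity. By the usual Riemann--Roch argument, a Weierstrass curve over a
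$\Q$-scheme is Zariski locally of the form $X_F$, and the only isomorphisms
between such curves are
\begin{equation}
\label{scaling}
(x,y)\mapsto(\nu^2x,\nu^5y),\qquad
(A,B,C,D)\mapsto(\nu^4A,\nu^6B,\nu^8C,\nu^{10}D),
\end{equation}
with $\nu$ a unit.

The pairs $(F,i)$, with $F\in\MW^\circ$ and $i:\Jac(X)[3]\to\Jac(X_F)[3]$
symplectic, form a finite \'etale cover $T\to\MW^\circ$ over $\Q$, of degree
$|\Sp_4(\F_3)|=51840$. The group $\Gm$ acts on $T$ through \eqref{scaling},
and the previous paragraph says that
\begin{equation}
\label{quotient}
\MM_{a,b,c,d}=T/\Gm.
\end{equation}
This is at first a quotient stack, but the action will turn out to be free.

\subsection{Periods and $3$-torsion}
\label{periods}
Let $\Omega\subset\MW^\circ(\C)$ be the dense open set of quintics $f$ whose
roots have distinct real parts. Numbering the roots $x_1,\dots,x_5$ from left
to right identifies $\Omega$ with a convex set. Cut the $x$-plane vertically
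upward from each root, and define $f^{-1/6}=\prod(x-x_j)^{-1/6}$ using
arguments in $(-3\pi/2,\pi/2)$. For $m\in\C[x]$, integrate along segments to
get
\[
P_f(m)=\left(\int_{x_j}^{x_{j+1}}mf^{-1/6}\,dx\right)_{j=1,\dots,4}
\in V=\C^4,\qquad z(f)=P_f(1).
\]
Each integral is a fixed nonzero multiple of the integral over the Pochhammer
contour around its two endpoints. This contour is closed, avoids the roots,
and brings $f^{-1/6}$ back to its initial branch. So we may differentiate
under the integral sign and discard exact forms. Dragging the contours
continues $P_f(m)$ analytically along any path in $\MW^\circ(\C)$.

Choose a base point $f_0\in\Omega$ with real roots. The braid group
$\pi_1(\MW^\circ(\C),f_0)$ is generated by $\sigma_1,\dots,\sigma_4$, where
$\sigma_j$ exchanges $x_j$ and $x_{j+1}$ by a counterclockwise half turn about
their midpoint. Let $\gamma_j$ be the segment to $x_j$ from a point far below
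the real axis, and let $\xi_j$ be the integral of $mf^{-1/6}\,dx$ along it.
The coordinates of $P_f(m)$ are then $z_j=\xi_{j+1}-\xi_j$.

The loop $\sigma_j$ drags $\gamma_j$ to $\gamma_{j+1}$. It drags
$\gamma_{j+1}$ to the path which goes out along $\gamma_{j+1}$, circles
$x_{j+1}$ counterclockwise, comes back, and then follows $\gamma_j$. The other
paths, and the branch at the starting point, are unchanged. Circling a root
multiplies the integrand by $\theta=e^{-2\pi i/6}=-\omega$, where
$\omega=e^{2\pi i/3}$. Hence $\xi_j\mapsto\xi_{j+1}$ and
$\xi_{j+1}\mapsto(1-\theta)\xi_{j+1}+\theta\xi_j$, so that $\sigma_j$ acts on
$P_f(m)$ by
\begin{equation}
\label{burau}
R_j(\theta):\quad z_{j-1}\mapsto z_{j-1}+z_j,\qquad z_j\mapsto-\theta z_j,
\qquad z_{j+1}\mapsto z_{j+1}+\theta z_j.
\end{equation}
Here the other coordinates are fixed, and the rules for $z_0$ and $z_5$ are
omitted.

Now let $\xi_j$ stand instead for the difference of the two lifts of
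$\gamma_j$ to $X_{f_0}$, the sheets being labelled at the common starting
point. The cycles $\xi_{j+1}-\xi_j$ are the standard basis of
$H_1(X_{f_0},\Z)$. Circling a root exchanges the sheets, so the same
computation applies with $\theta=-1$. Since
$\Jac(X_{f_0})[3]=H_1(X_{f_0},\F_3)$ and $\Z[\omega]/(1-\omega)=\F_3$, we
conclude:
\begin{equation}
\label{reduction}
\text{\emph{the monodromy of the $3$-torsion is that of $z$, reduced modulo
$1-\omega$.}}
\end{equation}

\subsection{The monodromy group}
\label{group}
Let $G\subset\GL_4(\Z[\omega])$ be the group generated by the four matrices
$R_j(-\omega)$. It is the group numbered $32$ by Shephard and Todd. Indeed,
their generators \cite[(10.5)]{ST} are the reflections
$w\mapsto w+(\omega-1)(n_j\cdot w)n_j$, where
\[
n_1=(0,0,1,0),\quad n_2=\tfrac{1}{\sqrt3}(1,1,1,0),\quad
n_3=(0,1,0,0),\quad n_4=\tfrac{1}{\sqrt3}(-1,1,0,1).
\]
Consecutive $n_j$ have dot product $1/\sqrt3$, and the other pairs are
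orthogonal. The number $\kappa=(\omega-1)/\sqrt3$ has square $-\omega$, so in
the coordinates
\begin{equation}
\label{coordinates}
z_j=\kappa^j\,(n_j\cdot w)
\end{equation}
these reflections become the $R_j(-\omega)$. We quote two facts about this
group \cite[\S10 and Table~VII]{ST}; see also \cite{LT}.
\begin{enumerate}
\item[(i)] The ring $\C[V]^G$ is freely generated by forms of degrees $12$,
$18$, $24$, $30$. Accordingly $G$ has order
$12\cdot18\cdot24\cdot30=155520$ and contains $11+17+23+29=80$ reflections.
\item[(ii)] The scalars in $G$ form $\mu_6$, and $G/\mu_6$ is simple.
\end{enumerate}

Let $K\subset G$ be the kernel of reduction modulo $1-\omega$. The reduction
of $R_1(-\omega)$ is not scalar, so $K\mu_6\ne G$. Thus $K\subset\mu_6$ by
(ii). As $\omega$ reduces to $1$ and $-1$ does not,
\begin{equation}
\label{kernel}
K=\mu_3.
\end{equation}

\subsection{The derivation}
\label{derivative}
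First we check that \eqref{derivation} makes sense. The operators
$h\mapsto6h'f-hf'$ and $k\mapsto6k'f+5kf'$ send $x^j$ to polynomials with
leading terms $(6j-5)x^{j+4}$ and $(6j+5)x^{j+4}$. These never vanish. So
there is exactly one way to cancel all terms of degree at least four, first
choosing $h$ and then $k$. One has $\deg h\le4$ and $\deg k\le2$.

View $\partial$ as a vector field on the space of pairs $(f,g)$. The first
equation of \eqref{derivation} gives, for every $m\in S[x]$,
\[
\partial(mf^{-1/6})+(hmf^{-1/6})'=(\partial m+hm'+gm)f^{-1/6}.
\]
For $m=1$ the right side is $gf^{-1/6}$. For $m=g$ it is $(6kf^{5/6})'$, by
the second equation of \eqref{derivation}. Integrating, we get on every
branch
\begin{equation}
\label{straight}
\partial z(f)=P_f(g),\qquad \partial P_f(g)=0.
\end{equation}
In other words, the flow of $\partial$ moves $z$ along straight lines at
constant speed.

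\subsection{Rings of invariants}
\label{invariants}
We claim that there is a map $\Phi:V\to\MW(\C)$, whose four components are
generators of $\C[V]^G$ of degrees $12$, $18$, $24$, $30$, such that
\begin{equation}
\label{inversion}
\Phi(z(f))=f
\end{equation}
on every branch of $z$.

Let $I$ be an invariant form of degree $n$. Then $I(z(f))$ is a single-valued
holomorphic function on $\MW^\circ(\C)$. We have
$|f(x)|^{-1/6}\le\sum_l|x-x_l|^{-5/6}$, and each summand has integral at most
$12L^{1/6}$ over any segment of length $L$. Hence
\begin{equation}
\label{bound}
|z_j(f)|\le60\,|x_{j+1}-x_j|^{1/6}\qquad(f\in\Omega).
\end{equation}
As $\Omega$ is dense, $I(z(f))$ is bounded on bounded sets. By Riemann's
extension theorem it is an entire function of $(a,b,c,d)$. Multiplying the
roots by $\lambda^6$, with $\lambda>0$, multiplies $z$ by $\lambda$ and
$a,b,c,d$ by $\lambda^{12},\lambda^{18},\lambda^{24},\lambda^{30}$. So the
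Taylor series of $I(z(f))$ contains only monomials of weight $n$, where
$a,b,c,d$ have weights $12,18,24,30$. The generators in (i), evaluated at
$z(f)$, therefore have the form
\begin{equation}
\label{triangular}
\eta_1a,\qquad \eta_2b,\qquad \eta_3c+\eta_5a^2,\qquad \eta_4d+\eta_6ab
\end{equation}
with constants $\eta_j$.

It remains to see that $\eta_1\eta_2\eta_3\eta_4\neq0$, for then we can solve
for $a,b,c,d$. The function $f_0^{-1/6}$ has constant argument on each of the
four real intervals $(x_j,x_{j+1})$. If $P_{f_0}(g)=0$ with $\deg g\le3$, then
the real and imaginary parts of $g$ each have a zero in every one of these
intervals, and so $g=0$. Thus the vectors $P_{f_0}(g)$ fill $V$. By
\eqref{straight} they are directional derivatives of $z$, so $z$ is a local
isomorphism at $f_0$. Hence the polynomials \eqref{triangular} are
algebraically independent, and their Jacobian $\eta_1\eta_2\eta_3\eta_4$ is
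nonzero. This proves the claim.

The claim has two consequences. Put $V^\circ=\Phi^{-1}(\MW^\circ(\C))$.

(a) \emph{The map $\Phi:V^\circ\to\MW^\circ(\C)$ is a finite \'etale Galois
cover with group $G$, and its monodromy is that of $z$.} Indeed $\Phi$ is the
quotient map by $G$, so its fibre over $f\in\MW^\circ(\C)$ consists of the
values at $f$ of the branches of $z$. These branches are local sections of
$\Phi$. So $\Phi$ is a local isomorphism on $V^\circ$, and $G$ acts freely
there.

(b) \emph{For every $f\in\MW^\circ(\C)$, each branch of $P_f$ maps the
polynomials of degree at most three isomorphically onto $V$.} Indeed, if
$P_f(g)=0$, then $\partial f=0$ at $(f,g)$ by \eqref{straight} and
\eqref{inversion}. This says that $hf'=6(h'-g)f$. Since $f$ is prime to $f'$
and $\deg h\le4$, we get $h=0$ and then $g=0$.

\subsection{New coefficients}
\label{coefficients}
By \eqref{straight} and the Leibniz rule, any form $I$ of degree $n$ on $V$
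satisfies $\partial^nI(z(f))=n!\,I(P_f(g))$. Apply this to the four components
of \eqref{inversion}. With $A,B,C,D\in S$ defined by \eqref{ABCD}, the result
is
\begin{equation}
\label{key}
F_g:=x^5+Ax^3+Bx^2+Cx+D=\Phi(P_f(g)).
\end{equation}
The right side shows that $A$, $B$, $C$, $D$ are homogeneous of degrees $12$,
$18$, $24$, $30$ in $(s,t,u,v)$, and that $F_1=f$.

\subsection{Level structures}
\label{level}
Now fix $f\in\MW^\circ(\Q)$, the quintic of $X$. Let
$U\subset\Spec\Q[s,t,u,v]$ be the open set where $\Delta(F_g)\ne0$. The map
$U\to\MW^\circ$ sending $g$ to $F_g$ is defined over $\Q$. By \eqref{key} and
(b), it is isomorphic over $\C$ to the cover in (a). In particular it is
finite \'etale of degree $155520$.

We lift this map to $T$. By (a), a loop in $U(\C)$ has trivial monodromy on
$z$, and so by \eqref{reduction} it has trivial monodromy on the $3$-torsion.
Thus $U\times_{\MW^\circ}T$ is geometrically a disjoint union of copies of
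$U$. The copy through the rational point $(1,(f,\mathrm{id}))$ is stable under
the Galois group. It is therefore the graph of a morphism over $\Q$,
\[
\psi:U\to T,\qquad g\mapsto(F_g,i_g).
\]

The point $\psi(\lambda g)$ is obtained from $\psi(g)$ by applying
\eqref{scaling} with $\nu=\lambda^3$. Indeed, these are two lifts to $T$ of
one map from the connected variety $\Gm\times U$ to $\MW^\circ$, and they
agree at $\lambda=1$. In particular $\psi$ factors through $U/\mu_3$.

Finally, compare the fibres over $f_0$. The braid group acts transitively on
the fibre of $U$, and the stabilizer of each point is the kernel of its action
on $z$. The stabilizer of each point in the fibre of $T$ is the kernel of its
action on the $3$-torsion. By \eqref{reduction} and \eqref{kernel}, the first
kernel has index three in the second. So $\psi$ is three-to-one on the fibre,
and it is onto because $155520=3\cdot51840$. A map between finite \'etale
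covers of a connected scheme which is bijective on one geometric fibre is an
isomorphism. Hence $U/\mu_3\cong T$ over $\Q$, and \eqref{quotient} becomes
\begin{equation}
\label{final}
\MM_{a,b,c,d}\cong(U/\mu_3)/(\Gm/\mu_3)=U/\Gm\subset\bbP^3.
\end{equation}

By construction, the universal pair pulls back to $(X_{F_g},i_g)$ on $U$. A
general Weierstrass curve has only the automorphisms $\nu=\pm1$ in
\eqref{scaling}, and these act by $\pm1$ on the $3$-torsion. So forgetting
$i$ has degree $51840/2=25920$.

\subsection{Geometric summary}
\label{summary}
We have proved the following theorem, which is \cite[Theorem~2]{CCR} together
with a closed formula for the coefficients.

\begin{theorem}
\label{main}
Let $X:y^2=x^5+ax^3+bx^2+cx+d$ be a genus two curve over $\Q$, and let
$A,B,C,D\in\Q[s,t,u,v]$ be the polynomials \eqref{ABCD}, specialized at the
coefficients of $X$. Let $\MZ_{a,b,c,d}\subset\Proj\Q[s,t,u,v]$ be the surface
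$\Delta(A,B,C,D)=0$. Then the complement of $\MZ_{a,b,c,d}$ is the fine moduli
space $\MM_{a,b,c,d}$ of Weierstrass curves $Y$ with a symplectic isomorphism
$i:\Jac(X)[3]\to\Jac(Y)[3]$. The map to $\MMW\subset\bbP(2,3,4,5)$ which
forgets $i$ has degree $25920$ and sends $(s:t:u:v)$ to $(A:B:C:D)$. The
universal curve is
\[
X(s,t,u,v):\ y^2=x^5+Ax^3+Bx^2+Cx+D,
\]
and the point $(1:0:0:0)$ corresponds to $(X,\mathrm{id})$.
\end{theorem}

\noindent In the equation of the universal curve, rescaling $(s,t,u,v)$ by
$\lambda$ rescales $(x,y)$ by $(\lambda^6,\lambda^{15})$.

The shape of the discriminant locus also follows. Determinants in $G$ are
cube roots of unity, so its $80$ reflections have order three and fix $40$
hyperplanes. By (a), the invariant $\Delta\circ\Phi$ vanishes on each of them,
necessarily to an order divisible by three. Its degree is $120$, so it has no
other factors. Therefore
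\[
\Delta(A,B,C,D)=\Delta(a,b,c,d)\,\delta(s,t,u,v)^3,
\]
where $\delta$ is a product of forty linear forms over $\C$, and
$\MZ_{a,b,c,d}$ is geometrically a union of forty planes.

\section{Complements}
\label{complements}
Neither subsection is used in the proof of Theorem~\ref{main}.

\subsection{Matching the original parameters}
\label{comparison}
We show that the polynomials of \cite{CCR} are obtained from \eqref{ABCD} by
the invertible substitution
\begin{equation}
\label{dictionary}
(s,t,u,v)\mapsto(s-33au+78bv,\ -7t+194av,\ -130u,\ 380v),
\end{equation}
made after differentiating. For this we naturally take their definitions as
given. In the coordinates $w$ of \eqref{coordinates}, they list basic
invariants $\Psi:V\to\MW(\C)$, written in terms of $w_4$ and three forms $p$,
$q$, $r$ in $w_1,w_2,w_3$ \cite[\S3.3]{CCR}. The module of covariants, meaning
equivariant polynomial maps $V\to V$, is free on generators of degrees $1$,
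$7$, $13$, $19$. They choose covariants $\vec\alpha_e$ of these degrees and
list their last coordinates $\alpha_e$ \cite[\S3.4]{CCR}. Their characteristic
polynomial computes the invariants of the general combination, so their new
quintic is
\[
\Psi(s\vec\alpha_1+t\vec\alpha_7+u\vec\alpha_{13}+v\vec\alpha_{19}).
\]

We first check that $\Psi=\Phi$, after multiplying \eqref{coordinates} by a
constant. The two maps differ by a substitution of the form
\eqref{triangular}. Letting roots collide in \eqref{inversion} and
\eqref{bound} shows that $\Phi$ sends the lines $z_1=z_2=z_3=0$ and
$z_1=z_3=z_4=0$ to quintics of the shapes
\[
(x+\rho)^4(x-4\rho)\qquad\text{and}\qquad(x+3\rho)^2(x-2\rho)^3.
\]
These lines are spanned by $w=(0,0,0,1)$ and $w=(1,0,0,1)$, where $(p,q,r)$
is $(0,0,0)$ and $(1,0,1)$. Substituting, one finds that $\Psi$ gives quintics
of the same shapes there, with $\rho=1/540$ and $\rho=1/135$. Choose the
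constant so that $\Phi$ and $\Psi$ agree at the first point. Then
$\eta_1=\eta_2=1$. As $b/a$ determines $\rho$, they also agree at the second
point. The pair $(c/a^2,d/ab)$ equals $(-3/20,-1/50)$ at the first point and
$(4/15,12/25)$ at the second. This forces $\eta_3=\eta_4=1$ and
$\eta_5=\eta_6=0$.

Next we match the covariants. For $0\le j\le3$, the rule
$z(f)\mapsto P_f(x^j)$ defines an equivariant holomorphic map on $V^\circ$. As
in \S\ref{invariants}, it is bounded on bounded sets and homogeneous of degree
$6j+1$, so it is a covariant. These four covariants are independent by (b) and
have the degrees of a basis, so they are a basis. Thus
$\vec\alpha_e=P_f(g_e)$ for some $g_e\in\C[a,b,x]$ of weight $e-1$, where $x$
has weight six.

To find $g_e$, restrict to the hyperplane $w_4=0$ and put $\epsilon=1/540$.
There the formulas of \cite{CCR} give a quintic with the double root
$x=-p\epsilon$, and
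\begin{gather*}
a=-\tfrac53(p^2+5r)\epsilon^2,\qquad b=5(p^3-400q^2-5pr)\epsilon^3,\qquad
\alpha_1/w_4=1,\qquad \alpha_7/w_4=7p\epsilon,\\
\alpha_{13}/w_4=25(11r-3p^2)\epsilon^2,\qquad
\alpha_{19}/w_4=\tfrac{1000}{3}(p^3-pr-468q^2)\epsilon^3.
\end{gather*}
Since $\Delta$ is irreducible, $G$ permutes the forty hyperplanes above
$\Delta=0$ transitively. So $w_4$ is a constant multiple of a branch of $z_1$,
and on that branch
\[
\alpha_e/w_4=\int_{x_1}^{x_2}g_ef^{-1/6}\,dx\Big/\int_{x_1}^{x_2}f^{-1/6}\,dx.
\]
When $x_1$ and $x_2$ collide, this ratio tends to the value of $g_e$ at the
double root. On the hyperplane, $a$, $b$, and $x=-p\epsilon$ are algebraically
independent. Rewriting the four ratios in terms of them gives
\[
g_1=1,\qquad g_7=-7x,\qquad g_{13}=-130x^2-33a,\qquad
g_{19}=380x^3+194ax+78b.
\]
By \eqref{key}, the quintic of \cite{CCR} is $F_g$ for
$g=sg_1+tg_7+ug_{13}+vg_{19}$. This is the substitution \eqref{dictionary}.

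\subsection{Working with individual curves}
\label{examples}
One can evaluate \eqref{ABCD} at a rational point $(f,g)$ without expanding
it. Read \eqref{derivation} as a system of eight ordinary differential
equations in a variable $\tau$, with initial value $(f,g)$, and solve it term
by term in $\Q[[\tau]]$ up to order thirty. By Taylor's formula, $A$, $B$,
$C$, $D$ are the coefficients of $\tau^{12}$, $\tau^{18}$, $\tau^{24}$,
$\tau^{30}$ in $a(\tau)$, $b(\tau)$, $c(\tau)$, $d(\tau)$ respectively.

In the other direction, suppose $F\in\MW^\circ(\Q)$ is given. By \eqref{key},
the $155520$ complex solutions of $F_g=F$ are the polynomials
$g=P_f^{-1}(Mz(F))$ with $M\in G$. Finding them numerically takes twenty
integrals and linear algebra.

\end{document}
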